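\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\QCB}{\mathsf{QCB}}
\newcommand{\INNN}{\IN^{\IN^\IN}}
\newcommand{\Nk}[1]{\mathsf{N}\langle#1\rangle}
\newcommand{\Two}{\mathsf{2}}
\newcommand{\Can}{\mathcal{C}}
\newcommand{\WH}{\mathsf{H}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\PI}[1]{\mathbf{\Pi}^1_{#1}}
\newcommand{\SI}[1]{\mathbf{\Sigma}^1_{#1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{The completely regular reflection of $\INNN$\\ has dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the completely regular reflection of the Kleene-Kreisel space
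$\Nk{k}$ has dimension exactly one for all $k\geq 2$, in the sense of
$\ind$, $\Ind$ and $\dim$. Schr\"oder had shown that it is not
zero-dimensional, that is, that $\Nk{k}$ fails Normann's condition.
More generally, we determine the dimension of $\IN^X$ for every
qcb-space $X$ and show that Schr\"oder's example is the only obstruction to
Normann's condition in such spaces. We also characterise the retracts of
$\Nk{k}$. In particular, a non-empty Polish space is a retract of $\INNN$
if, and only if, it is almost zero-dimensional.
\end{abstract}

\section{Introduction}

The Kleene-Kreisel spaces $\Nk{0}:=\IN$ and $\Nk{k+1}:=\IN^{\Nk{k}}$ are the
standard model of total continuous functionals of finite type \cite{Nor80}.
We form them, like all products and exponentials below, in the cartesian closed
category $\QCB$ of quotients of countably based spaces \cite{ELS}.
For $k\geq 2$ they are not regular \cite{Sch09}. So their dimension is measured
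on the \emph{completely regular reflection} $\rho X$, the set $X$ with the
topology generated by its functionally open
sets.\footnote{A set is \emph{functionally closed} if it is the zero set of a
continuous real-valued function. Its complement is then \emph{functionally open}.}

A space satisfies \emph{Normann's condition} if each of its functionally closed
sets is an intersection of clopen sets. For a qcb-space $X$ this says that
$\rho X$ is zero-dimensional. Normann \cite{Nor05} showed that this property of
the spaces $\Nk{k}$ decides whether the two hierarchies of real functionals from
\cite{BES} coincide. Schr\"oder \cite{Sch10} then proved that it fails for
$k\geq 2$. He constructed one Polish space of positive dimension that is a
retract of $\Two^{\IN\times\IF}$, and hence of $\INNN$. Here $\Two=\{0,1\}$ is
discrete and $\IF$ is the countable metric fan.

The goal of this paper is to sharpen Schr\"oder's theorem in three directions.
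First, we find the exact dimension:
\[
 \ind\rho\Nk{k}=\Ind\rho\Nk{k}=\dim\rho\Nk{k}=1\qquad\text{for all }k\geq 2 .
\]
Moreover, Normann's condition fails as badly as it can: some proper functionally
closed subset of $\Nk{k}$ meets every non-empty clopen set
(Corollary~\ref{c:KK}).
Second, we treat all exponents. For any qcb-space $X$, either $\IN^X$ satisfies
Normann's condition, or it has $\Two^{\IN\times\IF}$ as a factor and has the
properties just described (Theorem~\ref{t:main}). For zero-dimensional separable
metrisable $X$, the condition holds exactly when the points without a compact
neighbourhood form a compact set.
Third, we find all retracts of $\Nk{k}$ (Theorem~\ref{t:retracts}). The
metrisable retracts of $\INNN$ are the non-empty co-analytic almost
zero-dimensional spaces.

The closest earlier upper bound is due to Oversteegen and Tymchatyn \cite{OT},
who proved that almost zero-dimensional separable metrisable spaces have
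dimension at most one; see also \cite{LP}. It does not apply to $\rho\Nk{k}$,
which is not metrisable for $k\geq2$. Nor would a bound on $\dim$ suffice, as
$\ind$ can exceed $\dim$ in regular spaces with a countable network \cite{Cha}.
We bound $\Ind$ by a direct construction, which contains the theorem of
\cite{OT} as a special case. Our criterion for $\IN^X$ may be compared with the
criteria in \cite{GTZ,Ban} for the compact-open topology on $\Two^X$ to be
sequential, which also rest on fans. Our lower bound on the dimension is
Schr\"oder's result for $\Two^{\IN\times\IF}$, and the coding in
Lemma~\ref{l:embedding} is adapted from his embedding.

In Section~\ref{s:QZ} we develop the tools, for the class of
quasi-zero-dimensional spaces. In Section~\ref{s:partitions} we prove the upper
bound on the dimension. Section~\ref{s:exp} deals with the spaces $\IN^X$ and
Section~\ref{s:retracts} with retracts. The main results are collected in
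Section~\ref{s:main}. In Section~\ref{s:appl} we apply them to the
representation of real-valued functionals.

\section{Quasi-zero-dimensional spaces}\label{s:QZ}

A family of subsets of $X$ is a \emph{pseudobase} if, whenever $x_n\to x$ and $U$
is a neighbourhood of $x$, some member is contained in $U$ and contains $x$ and
almost all $x_n$. We use the following facts from \cite{ELS,Sch02}.
The qcb-spaces are the sequential spaces with a countable pseudobase. They are
hereditarily Lindel\"of, and sequential coreflections of their subspaces are
again qcb-spaces. Convergence in products is coordinatewise. The exponential
$Y^X$ carries the sequentialisation of the compact-open topology, and
$\varphi_n\to\varphi$ in $Y^X$ if, and only if, $\varphi_n(x_n)\to\varphi(x)$
whenever $x_n\to x$.

\subsection{Presentations in the Cantor space}

A set is \emph{Z-closed} if it is an intersection of clopen sets.
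We call a Hausdorff qcb-space \emph{quasi-zero-dimensional}, or a
\emph{QZ-space}, if it has a countable pseudobase of Z-closed sets.
Schr\"oder \cite{SchQZ} introduced this class in terms of sequential
coreflections of zero-dimensional spaces. We recall the implication that we need.

\begin{Lemma}\label{l:QZ}
A qcb-space $X$ that is the sequential coreflection of a zero-dimensional
Hausdorff space $Z$ is a QZ-space. In particular, for every qcb-space $Y$, the
spaces $\IN^Y$ and $\Two^Y$, their retracts, and the sequential coreflections of
their subspaces are QZ-spaces.
\end{Lemma}

\begin{proof}
Take a countable pseudobase of $X$, close its members in $Z$, and form all finite
intersections. The resulting sets are Z-closed in $X$. Let $x_n\to x\in U$ with
$U$ open in $X$. List those of the new sets that contain $x$ and almost all
$x_n$, and let $R_j$ be the intersection of the first $j+1$ of them. Every clopen
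neighbourhood of $x$ in $Z$ contains some $R_j$. So any choice of points
$y_j\in R_j$ converges to $x$ in $Z$, hence in $X$. Therefore some $R_j$ lies in
$U$. The last claim holds because the compact-open topology on $\IN^Y$ is
zero-dimensional and Hausdorff.
\end{proof}

Let $\Can:=\Two^\IN$. For a sequence $z$ we write $[z]_n$ for the
\emph{cylinder} of all sequences that share their first $n$ terms with $z$.

Let $X$ be a QZ-space. As $X$ is hereditarily Lindel\"of, each Z-closed set is an
intersection of countably many clopen sets. The countably many clopen sets needed
for a pseudobase separate points, so they define a continuous injection
$X\to\Can$. We regard $X$ as a subset of $\Can$ that carries a finer topology.
Then there is a sequence $(K_i)_i$ of closed subsets of $\Can$ such that
\begin{itemize}
\item the sets $P_i:=K_i\cap X$ form a pseudobase of $X$;
\item every cylinder occurs among the $K_i$, and every $K_i$ occurs infinitely often.
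\end{itemize}
We call this a \emph{presentation} of $X$. Any given Z-closed set can be made one
of the $P_i$. Note that compact subsets of $X$ are metrisable. From now on every
QZ-space comes with a presentation.

\subsection{Approximation by locally constant functions}

For the Kleene-Kreisel spaces, finite approximations of the following kind are
classical \cite{Nor80}.

\begin{Lemma}\label{l:approx}
Let $A$ be a non-empty subset of a QZ-space $X$. There are functions
$\pi_n\colon X\to A$ such that $\pi_n(x)$ depends only on $[x]_n$, and
$\pi_{m_n}(x_n)\to x$ whenever $x_n\to x\in A$ and $m_n\to\infty$.
\end{Lemma}

\begin{proof}
For $j\leq n$ we set
\[
 A_{n,j}(x):=A\cap\bigcap\{P_i : i<j,\ K_i\cap[x]_n\neq\emptyset\}.
\]
These sets decrease with $j$, and $A_{n,0}(x)=A$. Choose $\pi_n(x)$ in the last
non-empty one, depending only on $[x]_n$.

Let $x_n\to x\in A$, let $m_n\to\infty$, and let $U$ be a neighbourhood of $x$.
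Choose $P_l\subseteq U$ containing $x$ and almost all $x_n$. Choose $s$ such that
$[x]_s$ misses every $K_i$ with $i\leq l$ and $x\notin K_i$. For large $n$ we have
$m_n>\max\{s,l\}$ and $x_n\in[x]_s\cap P_l$. Then
$x\in A_{m_n,l+1}(x_n)\subseteq P_l$, and so $\pi_{m_n}(x_n)\in U$.
\end{proof}

For results on Z-closed sets related to the next corollary, see \cite{ADM,SchQZ}.

\begin{Corollary}\label{c:Zclosed}
Every non-empty Z-closed subset $A$ of a QZ-space $X$ is a retract of $X$.
\end{Corollary}

\begin{proof}
We may assume $A=P_i$. For $x\notin A$ let $N(x)$ be the least $n$ with
$[x]_n\cap K_i=\emptyset$, and put $r(x):=\pi_{N(x)}(x)$. On $A$ let $r$ be the
identity. Then $r$ is locally constant on the open set $X\setminus A$. If
$x_n\notin A$ and $x_n\to x\in A$, then $N(x_n)\to\infty$, hence $r(x_n)\to x$.
\end{proof}

Let $f\colon X\to[-1,1]$ be continuous, where $X\neq\emptyset$. Using
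Lemma~\ref{l:approx} with $A=X$, we define
\begin{equation}\label{e:osc}
 g_n:=f\circ\pi_n\qquad\text{and}\qquad
 \omega_n(x):=\sup_{l,m\geq n}|g_l(x)-g_m(x)| .
\end{equation}

\begin{Lemma}\label{l:osc}
The sequence $(g_n)_n$ converges pointwise to $f$. The functions $\omega_n$ are
continuous and decrease pointwise to $0$. The sets $\{\omega_n\leq\varepsilon\}$
are Z-closed.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:approx} and sequential compactness, $g_n\to f$ uniformly on every
compact set. So on compact sets $\omega_n$ is the uniform limit, as $N\to\infty$,
of the locally constant functions $\max_{n\leq l,m\leq N}|g_l-g_m|$. Hence it is
sequentially continuous. The other claims are immediate.
\end{proof}

\subsection{Names of points}

We use a variant of the standard representation from \cite{Sch02}.
The \emph{type} $t(z)\in\Can$ of $z\in\Can$ is defined by
$t(z)(i)=1\iff z\in K_i$. For $u\in\Can$ we set
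\[
 R_n(u):=X\cap\bigcap\{K_i : i<n,\ u(i)=1\},\qquad
 Q_n(u):=\bigcup\{K_i : i<n,\ u(i)=0\}.
\]
Both sets depend only on $[u]_n$. The first decreases and the second increases
with $n$. Clearly,
\begin{equation}\label{e:Q}
 t(z)\in[u]_n\quad\Longrightarrow\quad z\notin Q_n(u).
\end{equation}
We call $u$ a \emph{name} of $x\in X$ if $x\in\bigcap_nR_n(u)$ and every
neighbourhood of $x$ contains some $R_n(u)$. Let $D\subseteq\Can$ be the set of
names, and let $\gamma\colon D\to X$ send a name to the unique point that it names.

We call $u$ \emph{consistent} if the sets $K_i$ with $u(i)=1$ have a common point
in $\Can$. By compactness, the consistent sequences form a closed set. It contains
all types. Let $S$ be the set of consistent sequences that are not names.

\begin{Lemma}\label{l:names}\quad
\begin{enumerate}
\item The function $\gamma$ is continuous, $\gamma(t(x))=x$ for $x\in X$, and
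 $\gamma[D\cap[u]_n]=R_n(u)$ for all $u$ and $n$.
\item If $u\in S$, then every compact subset of $X$ lies in some $Q_a(u)$.
\item Let $x_n\in X$ and $t(x_n)\to u$. If $u\in D$, then $x_n\to\gamma(u)$.
 Otherwise $u\in S$, and no subsequence of $(x_n)_n$ converges in $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For $v\in D\cap[u]_n$ we have $\gamma(v)\in R_n(v)=R_n(u)$. This also shows
continuity. Conversely, let $x\in R_n(u)$. Let $v$ agree with $u$ below $n$ and
with $t(x)$ from $n$ on. As every $K_i$ occurs infinitely often, $v$ is a name of
$x$. For $n=0$ we get $\gamma(t(x))=x$.

(2) Otherwise there are points $x_n\notin Q_n(u)$ that converge to some $x\in X$.
Let $I$ be the set of all $i$ such that $P_i$ contains $x$ and almost all $x_n$.
Then $u(i)=1$ for all $i\in I$. So every neighbourhood of $x$ contains some
$R_n(u)$. Every cylinder around $x$ has an index in $I$, so the common point
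provided by consistency is $x$. Thus $u$ is a name of $x$, a contradiction.

(3) The first case follows from (1). The second follows from (2) and \eqref{e:Q}.
\end{proof}

\section{Construction of zero-dimensional partitions}\label{s:partitions}

Let $X$ be a QZ-space. Then $\rho X$ is a hereditarily Lindel\"of Tychonoff space.
So it is normal, and its closed sets are the functionally closed sets of $X$.
We use the following facts \cite[Section~6.2 and Chapter~7]{Eng}. Normal spaces
satisfy $\ind\leq\Ind$ and $\dim\leq\Ind$. For regular Lindel\"of spaces the
conditions $\ind=0$, $\Ind=0$ and $\dim=0$ are equivalent. Finally, a normal space
that is a countable union of closed subspaces with $\dim\leq0$ has $\dim\leq 0$
(the \emph{sum theorem}).

To separate two sets we follow the approximations $g_n$ of a separating function.
Whenever we learn that a point lies outside some $P_i$, we push its current value
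away from zero by an amount that depends only on $i$. This makes $P_i$ open in the
set of points whose sign is never decided.

\begin{Proposition}\label{p:partition}
Let $A$ and $B$ be disjoint functionally closed subsets of a QZ-space $X$.
There are disjoint functionally open sets $U\supseteq A$ and $V\supseteq B$ such
that the subspace $L:=X\setminus(U\cup V)$ of $\rho X$ is separable, metrisable and
has a base of clopen sets.
\end{Proposition}

\begin{proof}
We may assume $X\neq\emptyset$. Choose a continuous $f\colon X\to[-1,1]$ that
equals $1$ on $A$ and $-1$ on $B$. Let $g_n$ and $\omega_n$ be as in
\eqref{e:osc}, and put
\[
 w_n(x):=\sum\{2^{-i-2} : i<n,\ K_i\cap[x]_n=\emptyset\}.
\]
Then $0=w_0\leq w_1\leq\dots\leq\frac12$. We define $F_0:=g_0$ and, pointwise,
\begin{align*}
 G_{n+1}&:=F_n+g_{n+1}-g_n,\\
 F_{n+1}&:=\begin{cases}
  G_{n+1}+(w_{n+1}-w_n)&\text{if }G_{n+1}\geq0,\\
  G_{n+1}-(w_{n+1}-w_n)&\text{otherwise.}\end{cases}
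\end{align*}
The value $F_n(x)$ depends only on $[x]_n$, so $F_n$ is continuous. We have
\begin{equation}\label{e:F}
 |F_n-g_n|\leq w_n\leq\tfrac12\qquad\text{and}\qquad |F_{n+1}|\geq w_{n+1}-w_n .
\end{equation}
By Lemma~\ref{l:osc} the sets
\[
 U:=\bigcup_n\{F_n>\omega_n\}\qquad\text{and}\qquad V:=\bigcup_n\{F_n<-\omega_n\}
\]
are functionally open. Since $g_n\to f$ and $\omega_n\to0$, the first part of
\eqref{e:F} yields $A\subseteq U$ and $B\subseteq V$.

Suppose $F_n(x)>\omega_n(x)$. We claim that
\[
 F_m(x)\geq F_n(x)+g_m(x)-g_n(x)>0\qquad\text{for all }m\geq n .
\]
The second inequality holds by the definition of $\omega_n$. If the first holds
for $m$, then $G_{m+1}(x)\geq F_n(x)+g_{m+1}(x)-g_n(x)>0$. Hence
$F_{m+1}(x)\geq G_{m+1}(x)$, which gives the first inequality for $m+1$.
In the same way, $F_n(x)<-\omega_n(x)$ implies $F_m(x)<0$ for all $m\geq n$.
Thus $U$ and $V$ are disjoint.

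Now we show that $P_i\cap L$ is open in $L$. Let $x\in P_i\cap L$. Choose $n>i$
with $\omega_n(x)<2^{-i-2}$. Then
\[
 O:=\{y\in X\cap[x]_n : \omega_n(y)<2^{-i-2}\}
\]
is a functionally open neighbourhood of $x$. Let $y\in O\setminus P_i$, and let $m$
be least with $K_i\cap[y]_m=\emptyset$. As $x\in K_i\cap[y]_n$, we have $m>n$.
So the term $2^{-i-2}$ occurs in $w_m(y)$, but not in $w_{m-1}(y)$. By \eqref{e:F},
\[
 |F_m(y)|\geq2^{-i-2}>\omega_n(y)\geq\omega_m(y).
\]
Hence $y\notin L$. This proves $O\cap L\subseteq P_i$.

Each $P_i$ is Z-closed, so $P_i\cap L$ is clopen in $L$. Every open set of $\rho X$
is a union of sets $P_i$. Therefore the sets $P_i\cap L$ form a countable clopen
base of the Hausdorff space $L$.
\end{proof}

The proposition gives $\Ind\rho X\leq1$. With the facts quoted above we obtain:

\begin{Corollary}\label{c:dim}
Let $X$ be a non-empty QZ-space. Then $\ind\rho X=\Ind\rho X=\dim\rho X$. The common
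value is $0$ if $X$ satisfies Normann's condition, and $1$ otherwise.
\end{Corollary}

\section{Normann's condition for the spaces $\IN^X$}\label{s:exp}

\subsection{The space $\WH$}

The fan $\IF$ has the underlying set $\IN^2\cup\{\infty\}$. The points of $\IN^2$
are isolated, and the sets $\{\infty\}\cup\{(a,b):a\geq n\}$ form a neighbourhood
base at $\infty$. We consider the closed subspace
\[
 \WH:=\{h\in\Two^{\IN\times\IF} : h(j,\infty)=0\text{ for all }j\}.
\]
A sequence $(h_n)_n$ converges in $\WH$ if, and only if, it converges pointwise and
for each $j$ there is some $a_j$ with $h_n(j,a,b)=0$ for all $n$, all $b$ and all
$a\geq a_j$. We add elements of $\Two$ modulo $2$.

The space $\Two^{\IN\times\IF}$ is homeomorphic to $\WH$. Indeed, add the bit
$h(j,\infty)$ to the function $h(j,\cdot)$ and store this bit at a new isolated
point, which the row $a=0$ of $\IF$ absorbs. Schr\"oder proved that
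$\Two^{\IN\times\IF}$ fails Normann's condition \cite[Section~4]{Sch10}.
The lattice operations of $\WH$ turn this into a stronger property, called
\emph{cohesion} in \cite{DM}.

\begin{Lemma}\label{l:cohesive}
There is a continuous $\nu\colon\WH\to[0,1]$ with $\nu(0)=0$ such that $\{\nu<1\}$
contains no non-empty clopen set.
\end{Lemma}

\begin{proof}
Translations of $\WH$ are homeomorphisms. So by Schr\"oder's result there is a
continuous $f\colon\WH\to[0,1]$ with $f(0)=0$ such that $\{f<1\}$ contains no clopen
neighbourhood of $0$. We define
\[
 \nu(h):=\max\{f(h') : h'\leq h\}=\max\{f(h\wedge c) : c\in\Two^{\IN^3}\}.
\]
The map $(h,c)\mapsto h\wedge c$ is continuous, and $\Two^{\IN^3}$ is compact and
metrisable. Hence the maximum exists and $\nu$ is continuous. Clearly $\nu(0)=0$.
Suppose that $h\in C\subseteq\{\nu<1\}$ with $C$ clopen. Then
$\{h' : h\vee h'\in C\}$ is a clopen neighbourhood of $0$. Its elements satisfy
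$f(h')\leq\nu(h\vee h')<1$, contrary to the choice of $f$.
\end{proof}

\subsection{Escaping sequences of fans}

Let $X$ be a QZ-space. An \emph{escaping sequence of fans} in $X$ is a continuous
map $\xi\colon\IN\times\IF\to X$ such that every compact $C\subseteq X$ satisfies:
\begin{itemize}
\item[(a)] for all $j,a$, there are only finitely many $b$ with $\xi(j,a,b)\in C$;
\item[(b)] there are only finitely many $j$ such that $\xi(j,a,b)\in C$ for some
 $(a,b)\in\IN^2$.
\end{itemize}
Let $T$ be the closure of $t[X]$ in $\Can$. We set
\[
 E:=D\cap\overline{T\setminus D}\ \subseteq\ T .
\]
We shall see that compactness of $E$ decides Normann's condition for $\IN^X$.

\begin{Lemma}\label{l:fansE}
If $X$ contains an escaping sequence of fans $\xi$, then $E$ is not compact.
\end{Lemma}

\begin{proof}
We apply Lemma~\ref{l:names}(3) three times. Let $v_{j,a}$ be a cluster point of
$(t(\xi(j,a,b)))_b$. By (a), $v_{j,a}\in T\setminus D$. Let $u_j$ be a cluster point
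of $(v_{j,a})_a$. It is a limit of types of points $\xi(j,a_n,b_n)$ with
$a_n\to\infty$. These points converge in $X$, so $u_j\in D$ and thus $u_j\in E$.
Any cluster point of $(u_j)_j$ is a limit of types of points $\xi(j_n,a_n,b_n)$ with
$j_n\to\infty$. By (b) it is not in $D$.
\end{proof}

\begin{Lemma}\label{l:factor}
If $E$ is not compact, then $X$ contains an escaping sequence of fans, and $\IN^X$
is homeomorphic to $\WH\times Z$ for some qcb-space $Z$.
\end{Lemma}

\begin{proof}
As $E$ is closed in $D$, there are $u_j\in E$ converging to some
$u\in T\setminus D$. Choose $v_{j,a}\in T\setminus D$ and $x_{j,a,b}\in X$ with
$\lim_av_{j,a}=u_j$ and $\lim_bt(x_{j,a,b})=v_{j,a}$. By passing to subsequences we
may assume
\begin{equation}\label{e:types}
 t(x_{j,a,b})\in[u]_j\cap[u_j]_a\cap[v_{j,a}]_b .
\end{equation}
This property survives any further passage to subsequences. We put
$c_j:=\gamma(u_j)$, $\xi(j,a,b):=x_{j,a,b}$ and $\xi(j,\infty):=c_j$. By
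\eqref{e:types} and Lemma~\ref{l:names}(1), $\xi$ is continuous. By \eqref{e:Q},
$x_{j,a,b}$ lies outside the closed set
\[
 Q_{j,a,b}:=Q_j(u)\cup Q_b(v_{j,a})\subseteq\Can .
\]
Since $u,v_{j,a}\in S$, Lemma~\ref{l:names}(2) shows that $\xi$ is an escaping
sequence of fans.

\emph{Claim.} After passing to subsequences, there are pairwise disjoint cylinders
$B_{j,a,b}\ni x_{j,a,b}$ that miss $Q_{j,a,b}$ and all the points $c_{j'}$.

Each $v\in T$ takes the value $1$ on the indices of exactly one cylinder of each
length, and these cylinders shrink to a point $p(v)$. The map $p\colon T\to\Can$ is
continuous and agrees with $\gamma$ on $D\cap T$. With $z:=p(u)$ and
$z_{j,a}:=p(v_{j,a})$ we therefore have, in $\Can$,
\[
 \lim_bx_{j,a,b}=z_{j,a},\qquad\lim_az_{j,a}=c_j,\qquad\lim_jc_j=z .
\]
We select indices one at a time. At each stage we \emph{protect} the point $z$ and
the points $c_j$ and $z_{j,a}$ whose indices have been selected. We keep the union
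$B$ of the finitely many cylinders chosen so far disjoint from the protected points.
As $B$ is closed, each of the following steps is possible with an arbitrarily large
new index.
\begin{itemize}
\item Select a new $j$ with $c_j\notin B$.
\item For a selected $j$, select a new $a$ with $z_{j,a}\notin B$.
\item For a selected $(j,a)$, select a new $b$ such that $x_{j,a,b}$ is neither in
 $B$ nor protected; here we use (a). Then choose a cylinder around $x_{j,a,b}$ that
 misses $B$, $Q_{j,a,b}$ and the protected points.
\end{itemize}
We dovetail the steps so that each one, once available, is performed infinitely
often, with increasing indices. Renumbering only shrinks the sets $Q_{j,a,b}$.
This proves the claim.

Now we define $r\colon\Two^X\to\WH$ and $e\colon\WH\to\Two^X$ by
\[
 r(\varphi)(j,q):=\varphi(\xi(j,q))+\varphi(c_j),\qquad
 e(h)(x):=\begin{cases}h(j,a,b)&\text{if }x\in B_{j,a,b},\\
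 0&\text{if there is no such cylinder.}\end{cases}
\]
Clearly $r$ is continuous. To see that $e$ is well defined and continuous, let
$h_n\to h$ and $x_n\to x$. By Lemma~\ref{l:names}(2), the compact set
$\{x,x_0,x_1,\dots\}$ meets the cylinders $B_{j,a,b}$ for only finitely many $j$,
and, given $(j,a)$, for only finitely many $b$. Given $j$, the functions $h_n$ and
$h$ vanish at $(j,a,b)$ for all $a$ beyond a common bound. So only finitely many
cylinders contribute, and $e(h_n)(x_n)\to e(h)(x)$.

The maps $e$ and $r$ are group homomorphisms with $r\circ e=\mathrm{id}$. Hence
$\varphi\mapsto(r(\varphi),\varphi+e(r(\varphi)))$ is a homeomorphism from $\Two^X$
onto $\WH\times\ker r$. Finally, $\IN\cong\Two\times\IN$ yields
$\IN^X\cong\Two^X\times\IN^X$.
\end{proof}

\subsection{The compact case}

\begin{Lemma}\label{l:compact}
If $E$ is compact, then $\IN^X$ satisfies Normann's condition.
\end{Lemma}

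\begin{proof}
Put $D':=D\cap T$. For a cylinder $B$ and $l\in\IN$ we set
\[
 O(B,l):=\{\varphi\in\IN^X : \varphi\circ\gamma\text{ equals $l$ on }B\cap D'\}.
\]
Let $\mathcal B_m$ be the set of cylinders of length $m$ that meet $E$. Let $Y_m$
consist of all $\varphi$ such that $\varphi\circ\gamma$ is constant on $B\cap D'$ for
each $B\in\mathcal B_m$. The set $Y_m$ is defined by conditions of the form
$\varphi(x)=\varphi(y)$, so it is closed in $\rho(\IN^X)$. Since $\varphi\circ\gamma$
is locally constant and $E$ is compact, the sets $Y_m$ cover $\IN^X$. By the sum
theorem it suffices to show that each subspace $Y_m$ of $\rho(\IN^X)$ has a countable
clopen base.

Let $\mathcal B$ be the set of cylinders $B$ with $B\cap T\subseteq D$. For
$B\in\mathcal B$ the set $\gamma[B\cap T]$ is compact, so $O(B,l)$ is clopen in
$\IN^X$. For $B\in\mathcal B_m$, the set $O(B,l)\cap Y_m$ is cut out of $Y_m$ by one
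condition $\varphi(x)=l$. Thus the sets $O(B,l)\cap Y_m$ with
$B\in\mathcal B\cup\mathcal B_m$ are clopen in $Y_m$. They generate a countably based
topology $\tau$. It remains to show that $\tau$-convergence implies convergence in
$\IN^X$, for then $\tau$ is the topology of $Y_m$.

Let $\varphi_n\to\varphi$ in $\tau$ and $x_n\to x$ in $X$. Suppose that
$\varphi_n(x_n)\neq\varphi(x)$ infinitely often. We pass to a subsequence on which
this always holds and $(t(x_n))_n$ converges to some $u$. By Lemma~\ref{l:names}(3),
$u\in D'$ and $\gamma(u)=x$. If $u\in E$, then $[u]_m\in\mathcal B_m$. Otherwise all
small cylinders around $u$ belong to $\mathcal B$. In either case there is some
$B\in\mathcal B\cup\mathcal B_m$ with $u\in B$ and $\varphi\in O(B,\varphi(x))$. For
large $n$ we have $\varphi_n\in O(B,\varphi(x))$ and $t(x_n)\in B\cap D'$. So
$\varphi_n(x_n)=\varphi(x)$, a contradiction.
\end{proof}

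\section{Embedding QZ-spaces as retracts}\label{s:retracts}

An \emph{admissible representation} of $X$ is a continuous surjection
$\delta\colon\Delta\to X$ with $\Delta\subseteq\IN^\IN$ through which every
continuous map from a subspace of $\IN^\IN$ to $X$ factors continuously.
For $k\geq1$, a Hausdorff qcb-space is \emph{$\PI{k}$-representable} if it has an
admissible representation whose domain is in the projective class $\PI{k}$.
These are the Hausdorff members of the class $\QCB_0(\PI{k})$ of Schr\"oder and
Selivanov, from whose work \cite{SS1,SS2} we take the following facts, for $k\geq1$.
\begin{itemize}
\item[(F1)] The space $\Nk{k+1}$ and its retracts are $\PI{k}$-representable.
\item[(F2)] A separable metrisable space is $\PI{k}$-representable if, and only if,
 it is homeomorphic to a $\PI{k}$-subset of the Hilbert cube.\footnote{They state
 this with $P\omega$ in place of the Hilbert cube. The two versions are equivalent
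 by the Lavrentiev theorem in \cite[Section~3]{SS1}.}
\item[(F3)] The spaces $\Nk{k-1}$ and $\IN^\IN\times\Nk{k}$ are retracts of $\Nk{k}$.
\end{itemize}

\begin{Lemma}\label{l:complexity}
If a QZ-space $X$ is $\PI{k}$-representable, then $S$ is a $\SI{k}$-set.
\end{Lemma}

\begin{proof}
It suffices to show $D\in\PI{k}$. Let $\delta\colon\Delta\to X$ be admissible with
$\Delta\in\PI{k}$. There is a continuous $\theta\colon D\to\Delta$ with
$\delta\circ\theta=\gamma$. We extend it to a continuous $\theta\colon G\to\IN^\IN$
on a $G_\delta$-subset $G$ of $\Can$ \cite[Theorem~3.8]{Kec}. We claim that $u\in D$
if, and only if,
\begin{itemize}
\item[(i)] $u\in G$ and $\theta(u)\in\Delta$;
\item[(ii)] $R_n(u)\neq\emptyset$ for all $n$;
\item[(iii)] for every $m$ there is some $n$ with
 $R_n(u)\subseteq\delta[\Delta\cap[\theta(u)]_m]$.
\end{itemize}
Let $u\in D$. Then (i) and (ii) are clear. Condition (iii) follows from the
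continuity of $\theta$ and from $R_n(u)=\gamma[D\cap[u]_n]$. Conversely, assume
(i)--(iii) and put $x:=\delta(\theta(u))$. By (iii) and the continuity of $\delta$,
every neighbourhood of $x$ contains some $R_n(u)$. These sets are non-empty, closed
and decreasing, so they all contain $x$. Thus $u$ is a name of $x$.

For fixed $m$ and $n$, the conditions in (ii) and (iii) depend only on $[u]_n$ and
$[\theta(u)]_m$. So (ii) and (iii) define a Borel subset of $G$, and $D\in\PI{k}$.
\end{proof}

\begin{Lemma}\label{l:embedding}
Let $X$ be a non-empty QZ-space, and let $\sigma$ be a continuous map from a
qcb-space $Y$ onto $S$. Then $X$ is a retract of $\WW:=\Can\times\Two^{Y\times\IF}$.
\end{Lemma}

\begin{proof}
For $z\in\Can$ and $y\in Y$ we define $\chi(z,y,\infty):=0$ and
\[
 \chi(z,y,a,b):=\begin{cases}1&\text{if }[z]_b\cap Q_a(\sigma(y))=\emptyset,\\
 0&\text{otherwise.}\end{cases}
\]
We show that $\chi$ is continuous on $X\times Y\times\IF$. Let
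$(x_n,y_n,q_n)\to(x,y,q)$. The case $q=(a,b)$ is clear, because $\chi(z,y,a,b)$
depends only on $[z]_b$ and $[\sigma(y)]_a$. Let $q=\infty$. By
Lemma~\ref{l:names}(2), some $Q_a(\sigma(y))$ contains all $x_n$. For large $n$ it
equals $Q_a(\sigma(y_n))$, and $q_n$ is $\infty$ or has first coordinate at least
$a$. Then $\chi(x_n,y_n,q_n)=0$, as required.

So $e(x):=(x,\chi(x,\cdot,\cdot))$ is a continuous injection of $X$ into the set
\[
 A:=\{(z,h)\in\WW : h(y,q)=\chi(z,y,q)\text{ for all }y\in Y,\ q\in\IF\}.
\]
Each of the defining conditions is clopen, so $A$ is Z-closed.

\emph{Claim.} If $(z_n,h_n)\to(z,h)$ in $A$ and $t(z_n)\to u$, then $u\in D$ and
$\gamma(u)=z$.

The sequence $u$ is consistent. Suppose $u\notin D$. Then $u=\sigma(y)$ for some
$y$. Since $h_n\to h$ and $h(y,\infty)=0$, there is some $a$ with $h_n(y,a,b)=0$ for
all $n\geq a$ and all $b$. As $Q_a(u)$ is closed, this means $z_n\in Q_a(u)$ for all
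$n\geq a$, which contradicts \eqref{e:Q}. Hence $u\in D$. Every cylinder $K_i$ around
$z$ contains almost all $z_n$, so $u(i)=1$ and $\gamma(u)\in K_i$. This proves the
claim.

Applied to constant sequences, the claim gives $A=e[X]$. Now let $e(x_n)\to e(x)$.
Every subsequence of $(x_n)_n$ has a further subsequence whose types converge.
By the claim and Lemma~\ref{l:names}(3), the latter converges to $x$. So $x_n\to x$.
Being closed in $\WW$, the space $A$ is sequential. Therefore $e$ is a homeomorphism
onto $A$. Finally, $\WW\cong\Two^{\IN\oplus(Y\times\IF)}$ is a QZ-space, so $A$ is a
retract of $\WW$ by Corollary~\ref{c:Zclosed}.
\end{proof}

\section{The main results}\label{s:main}

We can now determine the dimension of all the spaces $\IN^X$.

\begin{Theorem}\label{t:main}
For every qcb-space $X$, exactly one of the following holds.
\begin{itemize}
\item[\rm(A)] The space $\IN^X$ satisfies Normann's condition, and $\rho(\IN^X)$ has
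 $\ind=\Ind=\dim=0$.
\item[\rm(B)] The space $\IN^X$ has $\Two^{\IN\times\IF}$ as a factor in $\QCB$, each
 of its points has a functionally open neighbourhood without non-empty clopen
 subsets, and $\rho(\IN^X)$ has $\ind=\Ind=\dim=1$.
\end{itemize}
If $X$ is a QZ-space, then {\rm(B)} holds if, and only if, $X$ contains an escaping
sequence of fans. If $X$ is a metrisable QZ-space, then {\rm(B)} holds if, and only
if, the set $X_\infty$ of points without a compact neighbourhood is not compact.
\end{Theorem}

\begin{proof}
Let $X'$ be the image of the evaluation map $\eta\colon X\to\IN^{\IN^X}$, with the
sequentialised subspace topology. It is a QZ-space by Lemma~\ref{l:QZ}. The map
$\psi\mapsto\psi\circ\eta$ from $\IN^{X'}$ to $\IN^X$ has the continuous inverse
$\varphi\mapsto(\Phi\mapsto\Phi(\varphi))$. So we may assume that $X$ is a QZ-space.

If $E$ is compact, then (A) holds by Lemma~\ref{l:compact} and Corollary~\ref{c:dim}.
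Otherwise $\IN^X\cong\WH\times Z$ by Lemma~\ref{l:factor}. For $\nu$ as in
Lemma~\ref{l:cohesive}, the set $\{\nu<1\}\times Z$ is non-empty and functionally
open. It contains no non-empty clopen set, as one sees on the slices
$\WH\times\{z\}$. Since $\IN^X\cong\mathbb Z^X$ is homogeneous, every point has such
a neighbourhood. So Normann's condition fails, and Corollary~\ref{c:dim} gives (B).
The criterion for QZ-spaces follows from Lemmas~\ref{l:fansE} and~\ref{l:factor}.

Now let $X$ be metrisable. Let $\xi$ be an escaping sequence of fans. By (a), each
$\xi(j,\infty)$ lies in $X_\infty$. Choose $a_j$ such that $\xi(j,a_j,0)$ is within
$2^{-j}$ of $\xi(j,\infty)$. If $X_\infty$ were compact, so would be
$X_\infty\cup\{\xi(j,a_j,0):j\in\IN\}$, contradicting (b).
Conversely, suppose that the closed set $X_\infty$ is not compact. Choose points
$\xi(j,\infty)\in X_\infty$ without a convergent subsequence. In the closed ball of
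radius $2^{-j-a}$ around $\xi(j,\infty)$, choose a sequence $(\xi(j,a,b))_b$ without
a convergent subsequence. Then $\xi$ is an escaping sequence of fans.
\end{proof}

The Baire space contains an escaping sequence of fans. By (F3) it is a retract, hence
a closed subspace, of $\Nk{k-1}$ for $k\geq2$. So case (B) applies to $\Nk{k}$.
Together with Proposition~\ref{p:partition} we obtain:

\begin{Corollary}\label{c:KK}
Let $k\geq2$. Then $\ind\rho\Nk{k}=\Ind\rho\Nk{k}=\dim\rho\Nk{k}=1$.
Any two disjoint closed subsets of $\rho\Nk{k}$ have a metrisable partition of
dimension at most zero between them, but some proper closed subset meets every
non-empty clopen set.
\end{Corollary}

We turn to the retracts.

\begin{Theorem}\label{t:retracts}
Let $k\geq1$. A space is a retract of $\Nk{k+1}$ if, and only if, it is a non-empty
$\PI{k}$-representable QZ-space.
\end{Theorem}

\begin{proof}
Necessity follows from Lemma~\ref{l:QZ} and (F1). We prove sufficiency by induction
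on $k$.

First we note that every non-empty $\SI{k}$-subset of $\Can$ is a continuous image of
$Y:=\Nk{k}$ (cf.\ \cite[Section~7]{SS1}). This is standard for $k=1$. For $k>1$, such
a set is a continuous image of a non-empty $\PI{k-1}$-subset of $\IN^\IN$, which is a
retract of $\Nk{k}$ by the induction hypothesis.

Let $X$ be a $\PI{k}$-representable QZ-space. We may assume that it has at least two
points. Then $S$ contains the zero sequence, so $S$ is a non-empty $\SI{k}$-set by
Lemma~\ref{l:complexity}. By Lemma~\ref{l:embedding}, $X$ is a retract of
$\Two^\IN\times\Two^{Y\times\IF}$, and therefore of
\[
 \IN^{Y\times\IN}\times\IN^{Y\times\IF}\cong\IN^{Y\times(\IN\oplus\IF)} .
\]
The zero-dimensional Polish space $\IN\oplus\IF$ is a retract of $\IN^\IN$
\cite[2.8 and 7.8]{Kec}. By (F3), $Y\times(\IN\oplus\IF)$ is a retract of $Y$.
Hence $X$ is a retract of $\IN^Y=\Nk{k+1}$.
\end{proof}

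A separable metrisable space is \emph{almost zero-dimensional} if every point has a
neighbourhood base of Z-closed sets \cite{OT,ADM}.

\begin{Corollary}\label{c:metrisable}
Let $k\geq1$. A non-empty metrisable space is a retract of $\Nk{k+1}$ if, and only
if, it is almost zero-dimensional and homeomorphic to a $\PI{k}$-subset of the
Hilbert cube.
\end{Corollary}

\begin{proof}
By Theorem~\ref{t:retracts} and (F2) it suffices to show that a metrisable space $X$
is a QZ-space exactly when it is almost zero-dimensional.

Let $X$ be almost zero-dimensional, with a countable base. For each pair of basic
open sets choose a Z-closed set between them, if there is one. The chosen sets form a
pseudobase. Conversely, let $X$ be a QZ-space. It is Lindel\"of, hence separable.
Let $U$ be a neighbourhood of $x$. Choose a continuous $f\colon X\to[0,1]$ with
$f(x)=0$ and $f=1$ outside $U$, and choose $n$ with $\omega_n(x)<\frac14$. By
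Lemma~\ref{l:osc}, $[x]_n\cap\{\omega_n\leq\frac14\}$ is a Z-closed neighbourhood of
$x$. On it we have $f\leq g_n(x)+\frac14<\frac12$, so it lies in $U$.
\end{proof}

Thus every non-empty almost zero-dimensional Polish space is a retract of $\INNN$.
So is the Erd\H{o}s space of rational sequences in $\ell_2$, which is not Polish.

\section{An application in Computable Analysis}\label{s:appl}

Fix an admissible representation $\delta\colon\Delta\to\IR$, for example by signed
digits. We call $f\colon X\to\IR$ \emph{intensional on} a subspace $Z$ of $X$ if
$f|_Z=\delta\circ g$ for some continuous $g\colon Z\to\Delta$. That is, a stream of
digits for $f(x)$ can be chosen continuously in $x\in Z$. The failure of Normann's
condition shows that this is not always possible on all of $\Nk{k}$. Our upper bound
shows that one extra bit of information about $x$ is always enough.

\begin{Theorem}
Let $k\geq2$ and $X:=\Nk{k}$.
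\begin{enumerate}
\item For every continuous $f\colon X\to\IR$ there is a set $Z\subseteq X$ such that
 $f$ is intensional on $Z$ and on $X\setminus Z$.
\item There is a continuous $\nu\colon X\to[0,1]$ such that no function $f$ that is
 intensional on $X$ satisfies $|f-\nu|<\frac12$ everywhere.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) List all pairs of rationals $p_j<q_j$. Apply Proposition~\ref{p:partition} to
$\{f\leq p_j\}$ and $\{f\geq q_j\}$ to obtain $U_j$, $V_j$ and $L_j$. The subspace
$Z:=\bigcup_jL_j$ of $\rho X$ has $\dim Z\leq0$ by the sum theorem. Let $Z'$ be $Z$ or
$X\setminus Z$. In both cases there is a relatively clopen set $C_j\subseteq Z'$ with
$f<q_j$ on $C_j$ and $f>p_j$ on $Z'\setminus C_j$. For $Z'=X\setminus Z$ we take
$U_j\cap Z'$.

The characteristic functions of the $C_j$ form a continuous map $c\colon Z'\to\Can$.
For each $x\in Z'$ and $\varepsilon>0$, two suitable coordinates of $c(x)$ confine the
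value of $f$ to $(f(x)-\varepsilon,f(x)+\varepsilon)$. So $f|_{Z'}=\bar f\circ c$ for
a continuous $\bar f\colon c[Z']\to\IR$. By admissibility, $\bar f$ factors through
$\delta$.

(2) By the proof of Theorem~\ref{t:main} there is a continuous $\nu\colon X\to[0,1]$
that has a zero $x_0$, such that $\{\nu<1\}$ contains no non-empty clopen set.
Suppose that $f=\delta\circ g$ and $|f-\nu|<\frac12$. Then
$x_0\in\{f<\frac12\}\subseteq\{\nu<1\}$. But $\{f<\frac12\}$ is a union of clopen
sets, because $\Delta$ is zero-dimensional. This is a contradiction.
\end{proof}

\end{document}
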